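# Packing $k$ disjoint cycles takes time $2^{\Theta(k\log k)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph without $k$ vertex-disjoint cycles may need $\Omega(k\log k)$ vertex deletions to become a forest. We prove that the logarithmic factor disappears after branching. Such a graph has $k^{O(k)}$ subgraphs, each with a feedback vertex set of size at most $19k$, such that every family of disjoint cycles lies in one of them. The number of subgraphs is optimal.

As a consequence, Cycle Packing can be solved in deterministic time $2^{O(k\log k)}n^{O(1)}$ and polynomial space. This answers a question of Lokshtanov, Mouawad, Saurabh and Zehavi. We also prove a matching lower bound: time $2^{o(k\log k)}n^{O(1)}$ is impossible unless the Exponential Time Hypothesis fails.

## 1 Introduction

Graphs are finite and simple, *disjoint* means vertex-disjoint, and logarithms are in base 2. A *cycle packing* is a family of disjoint cycles, which we also view as a 2-regular subgraph. A *feedback vertex set* is a set of vertices meeting every cycle.

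Erdős and Pósa [9] proved that a graph without $k$ disjoint cycles has a feedback vertex set of size $O(k\log k)$, and that this bound is tight. Our main structural result makes the bound linear, at the price of covering the cycle packings by several subgraphs.

**Theorem 1.1.** *Let $k\ge2$ and let $G$ be a graph without $k$ disjoint cycles. There are $k^{O(k)}$ subgraphs of $G$, each with a feedback vertex set of size at most $19k$, such that every cycle packing of $G$ is contained in one of them.*

*Moreover, given any $n$-vertex graph and $k\ge 2$, one can in time $k^{O(k)}n^{O(1)}$ and polynomial space either find $k$ disjoint cycles, or list such subgraphs together with their feedback vertex sets.*

The proof has parallels with the method of Bonamy, Bonnet, Déprés, Esperet, Geniet, Hilaire, Thomassé and Wesolek [4], who studied sparse graphs without $k$ pairwise non-adjacent cycles. They first remove the short cycles. They then repeatedly pass to the core of the graph, compare its degrees with its *cycle rank*, and delete a vertex whose degree is linear in that rank.

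We follow them in using the cycle rank of the core, but our comparison goes the other way. At each step we delete a cycle whose degrees have a *product* polynomial in the cycle rank. The cycle may have about $\log k$ vertices of degree at least three, but a packing can behave around it in only $k^{O(1)}$ ways.

### Algorithmic motivations and consequences

Cycle Packing asks whether an $n$-vertex graph has $k$ disjoint cycles. It was one of the first problems studied in parameterized complexity, and Bodlaender [2] solved it in linear time for each fixed $k$. The Erdős–Pósa theorem, combined with dynamic programming on a tree decomposition, gives time $2^{O(k\log^2k)}n^{O(1)}$.

Neither ingredient can be improved on its own. The Erdős–Pósa bound is tight. Cygan et al. [5] excluded time $2^{o(\mathrm{tw}\log \mathrm{tw})}n^{O(1)}$ under the Exponential Time Hypothesis (ETH), which asserts that $n$-variable 3-SAT requires time $2^{\Omega(n)}$. The problem also has no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$ [3].

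Lokshtanov, Mouawad, Saurabh and Zehavi [13] nevertheless obtained time $2^{O(k\log^2k/\log\log k)}\,n$. To our knowledge this is the best previous dependence on $k$, and ETH was only known to exclude $2^{o(k)}n^{O(1)}$. They asked for the true complexity of the problem, and in particular the following.

**Question 1.2** ([13]). *Can Cycle Packing be solved in time $2^{O(k\log k)}n^{O(1)}$?*

We answer both questions.

**Theorem 1.3.** *There is a deterministic algorithm that, in time $2^{O(k\log k)}n^{O(1)}$ and polynomial space, finds $k$ disjoint cycles in an $n$-vertex graph or reports that there are none.*

**Theorem 1.4.** *Unless ETH fails, Cycle Packing cannot be solved in time $2^{o(k\log k)}n^{O(1)}$.*

We have not tried to keep the linear dependence on $n$ achieved in [13].

Several ingredients have precedents. Treating the short cycles separately and guessing how the solution meets them is central in [13]. Lemma 4.3 is a variant of an argument of Raman, Saurabh and Subramanian [15]. Lemma 5.1 is a weighted Moore bound, proved with non-backtracking walks in the spirit of Alon, Hoory and Linial [1]. Excluding unintended short cycles in a hardness reduction is also the theme of the inapproximability result of Friggstad and Salavatipour [10].

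**Organization of the paper.** Section 2 shows that Theorem 1.1 is tight and proves Theorem 1.4. Section 3 derives Theorem 1.3 from Theorem 1.1. The proof of Theorem 1.1 occupies the remaining sections. In Section 4 we remove the short cycles by deleting $O(k)$ vertices. In Section 5 we count subgraphs of maximum degree two in terms of the cycle rank. In Section 6 we show that the cycle rank left after the deletion is polynomial in $k$, and conclude.

## 2 Hard instances with few disjoint cycles

The number of subgraphs in Theorem 1.1 cannot be reduced. Take a connected cubic graph with $n$ vertices and girth $\Omega(\log n)$ [8]. It has no $k$ disjoint cycles for some $k=O(n/\log n)$. Each of the $2^{n/2+1}$ elements of its cycle space is a cycle packing. A subgraph with a feedback vertex set of size $f$ has a cycle space of dimension at most $2f$, so it contains at most $4^f$ packings. With $f=O(k)$, we therefore need $k^{\Omega(k)}$ subgraphs.

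The rest of this section proves Theorem 1.4. We encode $n$ binary choices using only $O(n/\log n)$ cycles. The following lemma turns a choice of disjoint paths into a cycle packing. The weight of a subgraph is the total weight of its vertices.

**Lemma 2.1.** *Let $L$ be a graph with nonnegative vertex weights $w$, in which every cycle has weight more than $\Lambda>0$. Let $\mathcal C_1,\dots,\mathcal C_q$ be families of paths of $L$, each path having at least one edge, such that for each $c$:*

1. *all paths in $\mathcal C_c$ have the same weight $w_c<\Lambda/2$;*
2. *no path of $L$ of weight at most $\Lambda$ meets two distinct members of $\mathcal C_c$.*

*Let $k_1,\dots,k_q$ be nonnegative integers with $\sum_c k_cw_c=w(L)$, and let $k=\sum_ck_c$. Obtain $G$ from $L$ by adding, for each $c$, $k_c$ new vertices adjacent to both ends of every path in $\mathcal C_c$. Then $G$ has $k$ disjoint cycles if and only if one can choose $k_c$ paths from each $\mathcal C_c$ so that all chosen paths are disjoint.*

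*Proof.* Call the new vertices *hubs*. Disjoint paths as in the statement can be closed into cycles using distinct hubs.

For the converse, give each hub of $\mathcal C_c$ weight $\Lambda-w_c>\Lambda/2$. The total weight of $G$ is then $k\Lambda$. A cycle with no hub, or with at least two hubs, has weight more than $\Lambda$.

Consider a cycle made of one hub of $\mathcal C_c$ and a path $Q$ of $L$. If the ends of $Q$ belong to distinct members of $\mathcal C_c$, then $w(Q)>\Lambda$. Otherwise $Q$ has the same ends as some $P\in\mathcal C_c$. If $Q\ne P$, then $P\cup Q$ contains a cycle, so $w(Q)>\Lambda-w_c>w_c$.

Thus every cycle of $G$ has weight at least $\Lambda$, with equality only if it consists of a hub and a path of the corresponding family. Any $k$ disjoint cycles must all be of this form, and they use all the hubs. ∎

**The starting problem.** Under ETH, Independent Set has no $2^{o(n)}$-time algorithm on $n$-vertex graphs of maximum degree 3 [11, 12]. Subdividing every edge twice raises the independence number by the number of edges [14], and yields a 3-edge-colorable graph of linear size.

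We may therefore start from an $n$-vertex graph $J$ whose edges are partitioned into matchings $M_1,M_2,M_3$, and ask whether $J$ has an independent set of size at least $s$. We assume that $n$ is large, and set
$$\ell=\lfloor\varepsilon\log n\rfloor,\qquad g=80\ell,\qquad \Lambda=40\ell,\qquad R=3^\ell .$$
Here $\varepsilon>0$ is a small absolute constant. In particular we require $6^{g+1}\le n^{1/3}$.

**Construction of the network.** We use three classical facts.

- There is a 6-regular graph of girth more than $g$ with at most $6^{g+1}$ vertices (Erdős and Sachs [8]).
- A cubic bipartite graph with $2p$ vertices has at least $(4/3)^p$ perfect matchings (Voorhoeve [18]).
- A family of more than $\sum_{i\le d}\binom{a}{i}$ subsets of an $a$-element set *shatters* some set $S$ of size $d+1$, meaning that every subset of $S$ is the intersection of $S$ with a member of the family (Sauer [16], Shelah [17]).

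Take a graph as in the first fact, with $p$ vertices, and orient it so that every in-degree and out-degree is 3. A *cover* is a set of arcs with exactly one arc leaving and one arc entering each vertex. Covers correspond to the perfect matchings of a cubic bipartite graph on $2p$ vertices. There are $3p$ arcs, so by the other two facts the covers shatter a set of at least $\gamma p$ arcs, for an absolute constant $\gamma>0$.

Since $p\le n^{1/3}$, all these objects can be found by exhaustive search in time $2^{o(n)}$. Taking disjoint copies, we obtain an oriented graph $\Gamma$ with $m=O(n/\log n)$ vertices whose covers shatter a set $S$ of at least $2n/\ell$ arcs.

The *network* $N$ has vertex set $V(\Gamma)\times\{0,\dots,\ell\}$, and the second coordinate is called the *layer*. For every arc $uv$ of $\Gamma$ and every $1\le t\le\ell$, it has an edge between $(u,t-1)$ and $(v,t)$. The projection to $\Gamma$ is injective on every neighborhood, so $N$ has girth more than $g$.

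A *route* is a path of $N$ with exactly one vertex in each layer. Every vertex lies on exactly $R$ routes. A *slot* is an edge of $N$ arising from an arc of $S$. There are at least $2n$ slots. Choosing a cover of $\Gamma$ independently for each $t$ gives the following property.

> (∗) For every set of slots, there is a partition of $V(N)$ into $m$ routes that uses exactly these slots.

**Three copies of the network.** Subdivide each slot once, and also call the new vertex a slot. Let $L_1,L_2,L_3$ be three copies of the resulting graph. We assign distinct slots $\varphi(x)$ to the vertices $x$ of $J$, one vertex at a time.

When treating $x$, consider each $i$ such that $M_i$ matches $x$ to an already treated vertex $y$. We require $\varphi(x)$ to be at distance more than $g$ from $\varphi(y)$ in the current graph $L_i$, and we identify these two slots in $L_i$.

Degrees remain at most 6, so the distance requirements exclude at most $3\cdot6^{g+1}<n$ slots. Hence a suitable unused slot always exists. Identifying two vertices at distance more than $g$ keeps the girth above $g$.

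A subdivided route has length at most $2\ell<g$, so it never contains two slots identified with each other. Each route $P$ thus gives a path in each $L_i$.

Give weight 1 to the vertices coming from $N$, and weight 0 to the slots. Slots are pairwise non-adjacent, so every cycle of $L_i$ has weight more than $g/2=\Lambda$.

**Synchronizing the copies.** For every vertex $u$ of $N$ in layer 0 or layer $\ell$, add a new path $z_0z_1\cdots z_R$, called the *cable* of $u$. Join $z_R$ to the copy of $u$ in $L_2$. Join $z_0$ to the copy of $u$ in $L_1$ if $u$ is in layer 0, and in $L_3$ if $u$ is in layer $\ell$. Give weight $16\ell$ to $z_0$, weight $6\ell$ to $z_R$, and weight $1/R$ to the other vertices of the cable.

Let $L$ be the resulting graph. A cycle that is not contained in some $L_i$ traverses at least two cables, so its weight is at least $44\ell$. Hence all cycles of $L$ have weight more than $\Lambda$.

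For each cable, number the routes through its vertex $u$ from 1 to $R$. For a route $P$ and $i\in\{1,2,3\}$, define the *extended route* $P^i$ as follows. Start with the copy of $P$ in $L_i$, and prolong it into each cable joined to one of its ends. If $P$ has number $a$ for that cable, then

- for $i\in\{1,3\}$ we add $z_0,\dots,z_{a-1}$;
- for $i=2$ we add $z_R,\dots,z_a$.

The weight of $P^i$ is at most $17\ell+2$ for $i\in\{1,3\}$, and at most $13\ell+3$ for $i=2$. Both are less than $\Lambda/2$.

**Classes of extended routes.** Two extended routes are *close* if some path of $L$ of weight at most $\Lambda$ meets both.

**Claim 2.2.** *Each extended route is close to at most $2^{O(\ell)}$ others.*

*Proof.* Contract each cable to a single vertex. The resulting graph has maximum degree at most 6, and its slots and contracted cables form an independent set. A path of weight at most $40\ell$ therefore becomes a path with at most $80\ell+1$ vertices. An extended route becomes a path with at most $2\ell+3$ vertices, and each vertex lies on at most $2R$ extended routes. This gives the bound $(2\ell+3)\cdot6^{80\ell+1}\cdot2R$. ∎

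Greedily color the extended routes with $2^{O(\ell)}$ colors so that close ones get different colors. Split each color class further according to three quantities: the index $i$, the weight, and the number of slots of $\varphi(V(J))$ on the route. These take $2^{O(\ell)}$ values in total.

We obtain classes $\mathcal C_1,\dots,\mathcal C_q$ satisfying conditions 1 and 2 of Lemma 2.1. We have $q=2^{O(\ell)}$, so $q\le\sqrt n$ if $\varepsilon$ is small enough.

For a class with index $i=1$, let $s_c$ be the number of slots of $\varphi(V(J))$ on each of its members. For the other classes let $s_c=0$. A vector $(k_1,\dots,k_q)$ of nonnegative integers is *admissible* if
$$\sum_ck_c=3m,\qquad \sum_ck_cw_c=w(L),\qquad \sum_ck_cs_c\ge s .$$

**Claim 2.3.** *The graph $J$ has an independent set of size at least $s$ if and only if, for some admissible vector, one can choose $k_c$ members of each $\mathcal C_c$ so that all chosen paths are disjoint.*

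*Proof.* Let $I$ be such an independent set. By (∗), some partition $\mathcal P$ of $V(N)$ into routes uses exactly the slots $\varphi(I)$. Consider the $3m$ paths $P^i$ with $P\in\mathcal P$ and $i\in\{1,2,3\}$. Each cable is split exactly between two of them. No identified slot is used twice, since $I$ is independent. So these paths are disjoint and cover every vertex of positive weight. Counting them class by class gives an admissible vector.

Conversely, take disjoint extended routes for an admissible vector. Their total weight is $w(L)$, so they cover every vertex of positive weight. In particular, the set $\mathcal P_i$ of routes $P$ such that $P^i$ is chosen partitions $V(N)$.

The cable of a vertex $u$ of layer 0 is met by exactly two chosen paths. They come from the routes through $u$ in $\mathcal P_1$ and in $\mathcal P_2$. Since they partition the cable, these two routes have the same number, and are equal. Thus $\mathcal P_1=\mathcal P_2$. The cables of layer $\ell$ give $\mathcal P_2=\mathcal P_3$ in the same way.

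Let $I$ be the set of vertices $x$ such that $\varphi(x)$ lies on a route of $\mathcal P_1$. Admissibility gives $|I|\ge s$. If an edge $xy\in M_i$ had both ends in $I$, then two distinct chosen paths would share the vertex $\varphi(x)=\varphi(y)$ of $L_i$. Hence $I$ is independent. ∎

**Proof of Theorem 1.4.** There are at most $(3m+1)^{\sqrt n}=2^{o(n)}$ admissible vectors. For each of them, Lemma 2.1 gives an instance of Cycle Packing of size $n^{O(1)}$ with $k=3m=O(n/\log n)$. By Claim 2.3, one of these instances is positive if and only if $J$ has an independent set of size at least $s$. Since $k\log k=O(n)$, an algorithm running in time $2^{o(k\log k)}$ times a polynomial would decide this in total time $2^{o(n)}$, contradicting ETH. ∎

## 3 Algorithmic applications

Given a feedback vertex set of size $f$, standard dynamic programming solves Cycle Packing in time $2^{O(f\log f)}n^{O(1)}$. We give a version that uses polynomial space.

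**Lemma 3.1.** *Given an $n$-vertex graph $G$ with a feedback vertex set $F$ of size $f$, one can decide whether $G$ has $k$ disjoint cycles in time $4^f f!\,n^{O(1)}$ and polynomial space.*

*Proof.* Subdivide the edges inside $F$, so that $F$ is independent, and root each tree of the forest $T=G-F$. For $u,v\in F$, a *$(u,v)$-link* is a path of $T$ with one end adjacent to $u$ and the other adjacent to $v$. If $u=v$, we require its ends to be distinct.

The graph $G$ has $k$ disjoint cycles if and only if there are a set $F'\subseteq F$, a permutation $\sigma$ of $F'$ with $k$ cycles, and disjoint paths $(Q_u)_{u\in F'}$ such that $Q_u$ is a $(u,\sigma(u))$-link. We try all of the at most $2^ff!$ pairs $(F',\sigma)$.

Fix such a pair and let $p=|F'|$. For $S\subseteq F'$, an *$S$-labeled path* is a pair $(Q,u)$ where $u\in S$ and $Q$ is a $(u,\sigma(u))$-link. Let $a_S$ be the number of sets of $p$ disjoint $S$-labeled paths. By inclusion–exclusion,
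$$\sum_{S\subseteq F'}(-1)^{p-|S|}a_S$$
counts the sets of $p$ disjoint labeled paths in which every label of $F'$ appears. We only need to test whether this sum is positive.

It remains to compute $a_S$ in polynomial time. For $v\in V(T)$, let $c_v(x)$ be the polynomial that counts, by cardinality, the sets of disjoint $S$-labeled paths in the subtree rooted at $v$. Either $v$ is unused, or it is the topmost vertex of one path. Hence
$$c_v=\prod_{y\text{ child of }v}c_y\;+\;x\sum_{(Q,u)}\ \prod_{y}c_y .$$
The sum is over the $S$-labeled paths with topmost vertex $v$, and the last product is over the vertices $y\notin V(Q)$ whose parent is in $Q$. A forest has polynomially many paths, so all these polynomials are computable in polynomial time. Finally, $a_S$ is the coefficient of $x^p$ in the product of $c_v$ over all roots $v$. ∎

**Proof of Theorem 1.3.** The case $k=1$ is trivial. Otherwise, run the algorithm of Theorem 1.1. If it does not find $k$ disjoint cycles, apply Lemma 3.1 with $f\le19k$ to each listed subgraph. The graph $G$ has $k$ disjoint cycles if and only if one of these subgraphs does. The total time is $k^{O(k)}n^{O(1)}$, and the space is polynomial.

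To output the cycles, delete edges one at a time as long as the answer stays positive. The remaining edges form $k$ disjoint cycles. ∎

## 4 Preliminary results

The *cycle rank* of a graph with $n$ vertices, $m$ edges and $c$ components is $m-n+c$. It does not increase when passing to a subgraph.

Following [4], a graph is *reduced* if all its vertices have degree at least 2. The *core* of a graph is its largest reduced subgraph, possibly empty. It is obtained by repeatedly deleting vertices of degree at most 1. By maximality, the core contains every cycle, and every path whose two ends are in the core.

Let $H$ be a nonempty reduced graph of cycle rank $r$. A *branch vertex* is a vertex of degree at least 3. Since
$$\sum_{v\in V(H)}(d(v)-2)=2|E(H)|-2|V(H)|\le 2r-2, \tag{1}$$
there are at most $2r$ branch vertices, and all degrees are at most $2r$.

A *thread* is a path between two branch vertices whose internal vertices have degree 2, or a cycle with exactly one branch vertex. In the latter case that vertex is its only end. If no component of $H$ is a cycle, the threads partition $E(H)$. Replacing each thread by an edge then gives the *skeleton* of $H$, a multigraph of minimum degree at least 3 and cycle rank $r$. In particular there are at most $3r$ threads.

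For a cycle $C$ of $H$, let $b(C)$ be the set of its branch vertices, or one arbitrary vertex of $C$ if it has none.

**Lemma 4.1.** *The graphs $H-b(C)$ and $H-V(C)$ have the same core.*

*Proof.* A vertex of $V(C)\setminus b(C)$ has degree 2 in $H$. If it lies in the core of $H-b(C)$, then so do its two neighbors on $C$. Following $C$, we would reach a vertex of $b(C)$, which is impossible. So this core avoids $C$. ∎

**Lemma 4.2.** *Given $G$ and $k$, one can find in polynomial time either $k$ disjoint cycles, or a set $X$ of at most $6k$ vertices such that every cycle in the core of $G-X$ contains at least seven branch vertices of that core.*

*Proof.* Start with $X=\emptyset$. While the core of $G-X$ has a cycle $C$ with at most six branch vertices, add $b(C)$ to $X$. Such a cycle can be found by a shortest-cycle computation. By Lemma 4.1, the successive cycles are disjoint. We stop if $k$ of them have been found. ∎

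**Lemma 4.3.** *A graph of minimum degree at least 3 and girth at least 7, with a feedback vertex set $F$ of size $f$, has at most $7f^2$ edges.*

*Proof.* Let $T$ be the forest obtained by deleting $F$, and let $p=\binom f2$. For $v\in V(T)$, let $d_F(v)$ be its number of neighbors in $F$. There is no 4-cycle, so
$$\sum_{v\in V(T)}\binom{d_F(v)}2\le p. \tag{2}$$

A vertex of degree at most 1 in $T$ has $d_F(v)\ge2$, so there are at most $p$ such vertices. Hence $T$ also has at most $p$ vertices of degree at least 3. Its vertices of degree 2 therefore induce a union of at most $2p$ paths, and each of these vertices has a neighbor in $F$.

For an edge of one of these paths, choose a neighbor in $F$ of each end. The two neighbors are distinct, as there is no triangle. Two disjoint edges cannot give the same pair of neighbors, as there is no 6-cycle. Thus these paths have no matching of size more than $p$, and so they contain at most $4p$ vertices. Altogether $|V(T)|\le6p$.

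There are at most $6p$ edges in $T$ and at most $p$ edges inside $F$. By (2) and the inequality $d\le1+\binom d2$, there are at most $7p$ edges between them. The total is at most $14p\le7f^2$. ∎

## 5 Cheap cycles and the cycle rank

The *cost* of a cycle $C$ in a reduced graph $H$ is
$$\prod_{v\in V(C)}(d_H(v)-1).$$
A cycle of minimum cost can be found in polynomial time, by shortest-path computations with vertex weights $\log(d_H(v)-1)$. The next lemma plays the role that the existence of a vertex of large degree plays in [4].

**Lemma 5.1.** *Every nonempty reduced graph of cycle rank $r$ has a cycle of cost at most $(2r)^5$.*

*Proof.* If some component is a cycle, it has cost 1. Otherwise, start a random walk at a branch vertex. The first edge is chosen uniformly, and each later edge is chosen uniformly among those other than the edge just used. Stop the first time the walk arrives at a branch vertex while the probability of the walk so far is less than $1/(2r)$.

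The walk keeps meeting branch vertices, and each departure from one at least halves its probability. So there are finitely many stopped walks, and their probabilities sum to 1. There are therefore more than $2r$ of them. By (1), two distinct stopped walks $W,W'$ end at the same branch vertex. In a forest, a non-backtracking walk is determined by its ends, so $W\cup W'$ contains a cycle $C$.

Consider the last departure of $W$ from a branch vertex, say $u$. Just before this departure, the probability of the walk was at least $1/(2r)$. Hence the product of $d(v)-1$ over all earlier departures is at most $2r$. The vertex $u$ contributes a further factor of at most $2r$, by (1). The same holds for $W'$, and the common final vertex contributes at most $2r$. So $C$ has cost at most $(2r)^5$. ∎

Deleting cheap cycles one after another yields both a feedback vertex set and a short description of every subgraph of maximum degree two.

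**Lemma 5.2.** *Given $k$ and a nonempty reduced $n$-vertex graph $H$ of cycle rank $r$, one can in polynomial time either find $k$ disjoint cycles, or certify both of the following.*

1. *$H$ has a feedback vertex set of size at most $5k\log(2r)$.*
2. *For each $O\subseteq V(H)$, at most $(2r)^{11k}$ sets $U\subseteq E(H)$ have maximum degree at most 2 and have $O$ as their set of odd-degree vertices. These sets can be listed in time $(2r)^{11k}n^{O(1)}$ and polynomial space.*

*Proof.* Let $H_0=H$. As long as $H_{i-1}$ is nonempty, let $C_i$ be a cycle of minimum cost in $H_{i-1}$, and let $H_i$ be the core of $H_{i-1}-V(C_i)$. The cycles $C_i$ are disjoint, so we may assume that $H_p$ is empty for some $p<k$. By Lemma 5.1, each $C_i$ has cost at most $(2r)^5$ in $H_{i-1}$.

Each branch vertex contributes a factor of at least 2 to the cost. So the set $b(C_i)$, taken in $H_{i-1}$, has size at most $5\log(2r)$. By Lemma 4.1, the union of these sets is a feedback vertex set of $H$. This proves the first item.

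For the second item, choose an edge $e_i$ of $C_i$. Let $A_i$ consist of $e_i$ and all edges of $E(H_{i-1})\setminus E(C_i)$ with an end on $C_i$. Let $A=A_1\cup\dots\cup A_p$.

**Claim 5.3.** *The graph $(V(H),E(H)\setminus A)$ is a forest.*

*Proof.* Suppose it has a cycle $D$, and take the largest $i$ such that $D\subseteq H_{i-1}$. Since $D\not\subseteq H_i$, the cycle $D$ meets $C_i$. As it avoids $A_i$, it cannot leave $C_i$, so $D=C_i$. But then $D$ contains $e_i$, a contradiction. ∎

Let $U\subseteq E(H)$ have maximum degree at most 2. Let $v\in V(C_i)$ have degree $d$ in $H_{i-1}$. Among the $d-2$ edges of $H_{i-1}$ at $v$ that are not on $C_i$, the set $U$ contains at most two. The number of ways to choose them is
$$1+(d-2)+\binom{d-2}2\le(d-1)^2 .$$
Multiplying over $v\in V(C_i)$, and deciding whether $e_i\in U$, leaves at most $2(2r)^{10}\le(2r)^{11}$ possibilities for $U\cap A_i$. So there are at most $(2r)^{11k}$ possibilities for $U\cap A$.

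Finally, $U\cap A$ and $O$ determine $U$. Indeed, the symmetric difference of two candidates has only even degrees and lies in the forest of Claim 5.3, so it is empty. The candidate, if it exists, is computed in polynomial time by processing this forest from its leaves. Running through all the choices above gives the listing algorithm. ∎

## 6 Proof of Theorem 1.1

We describe the algorithm, which also proves the existence statement. Whenever $k$ disjoint cycles are found, it outputs them and stops.

Apply Lemma 4.2 to obtain a set $X$ with $|X|\le6k$, and let $H$ be the core of $G-X$. If $H$ is empty, then $X$ is a feedback vertex set and we output $G$ itself. Otherwise, let $r$ be the cycle rank of $H$, and apply Lemma 5.2 to $H$. We may assume that its two items hold.

**Claim 6.1.** $r=O(k^3)$.

*Proof.* Every cycle of $H$ has at least seven branch vertices. So the skeleton of $H$ is defined, and is a simple graph of girth at least 7.

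Take the feedback vertex set of Lemma 5.2, and replace each of its vertices of degree 2 by an end of the thread containing it. This gives a feedback vertex set of the skeleton of size at most $5k\log(2r)$. Lemma 4.3 now yields
$$r\le175\,k^2\log^2(2r).$$
Hence $r=O(k^2\log^2k)$, which is $O(k^3)$. ∎

We run through all pairs $(\mathcal B,U)$ such that

- $\mathcal B$ is a set of at most $12k$ threads of $H$, and
- $U\subseteq E(H)$ has maximum degree at most 2, and its odd-degree vertices are at most $24k$ branch vertices of $H$.

There are at most $3r$ threads and at most $2r$ branch vertices. By Lemma 5.2 and Claim 6.1, the number of pairs is at most
$$(3r+1)^{12k}\,(2r+1)^{24k}\,(2r)^{11k}=k^{O(k)},$$
and they can be listed in time $k^{O(k)}n^{O(1)}$ and polynomial space.

The cycles contained in a set $U$ are disjoint, so we may assume that each $U$ contains fewer than $k$ cycles. For each pair, we output the subgraph $G_{\mathcal B,U}$ obtained from $G$ by deleting every edge of $H$ that lies neither in $U$ nor on a thread of $\mathcal B$.

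**Claim 6.2.** *$G_{\mathcal B,U}$ has a feedback vertex set of size at most $19k$.*

*Proof.* Take $X$, one end of each thread of $\mathcal B$, and one vertex of each cycle of $U$. These are at most $6k+12k+k$ vertices, and they are easily computed.

A cycle of $G_{\mathcal B,U}$ that avoids $X$ lies in $H$, so it is a union of threads. Either one of these threads is in $\mathcal B$, or the cycle is contained in $U$. In both cases it meets the chosen set. ∎

**Claim 6.3.** *Every cycle packing $Z$ of $G$ is contained in some $G_{\mathcal B,U}$.*

*Proof.* The graph $Z-X$ is a disjoint union of cycles and at most $|X|$ paths. The cycles lie in $H$. Each path meets $H$ in a subpath, possibly empty, because the core contains every path between two of its vertices. Consequently, at most $2|X|\le12k$ vertices have degree 1 in the edge set $Z_H=E(Z)\cap E(H)$. Call these vertices *loose*.

Let $\mathcal B$ be the set of threads with a loose internal vertex. Let $U$ be obtained from $Z_H$ by removing the edges of these threads. If $a$ is the number of loose branch vertices, then $a+|\mathcal B|\le12k$.

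The set $U$ has maximum degree at most 2. Internal vertices of threads have even degree in $U$. A branch vertex of odd degree in $U$ is either loose or an end of a thread of $\mathcal B$. So the odd-degree vertices of $U$ are at most $a+2|\mathcal B|\le24k$ branch vertices, and the pair $(\mathcal B,U)$ is listed.

Every edge of $Z_H$ lies in $U$ or on a thread of $\mathcal B$, and no edge outside $H$ is deleted. Hence $Z\subseteq G_{\mathcal B,U}$. ∎

Claims 6.2 and 6.3 complete the proof of Theorem 1.1. ∎
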